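\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{\bf{Notations}}

\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\dbar}{\bar{\partial}}

\begin{document}

\title[Energy convexity along the harmonic map heat flow]{A short proof of energy convexity along the harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L. Lin's energy convexity for weak harmonic map heat flows of small energy on the unit $2$-disk. Each time slice is compared with both ends of a time interval, and the result is averaged. The proof uses no parabolic regularity theory, does not differentiate the equation in time, and gives the convexity from time zero on.
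\end{abstract}

\maketitle

\section{Introduction}

Let $B_1\subset\mathbb{R}^2=\mathbb{C}$ be the unit disk and let $\N\subset\mathbb{R}^n$ be a closed Riemannian manifold, isometrically embedded, with second fundamental form $A$. The \textit{Dirichlet energy} of $u\in W^{1,2}(B_1,\N)$ is
$$
E(u)\,=\,\frac12\int_{B_1}|\nabla u|^2\,.
$$
We say that $u$ has \textit{tension field} $f\in L^2(B_1,\mathbb{R}^n)$ if
\begin{equation}\label{Tension}
\Delta u+A(u)(\nabla u,\nabla u)\,=\,f
\end{equation}
in the sense of distributions, and that $u$ is weakly harmonic if this holds with $f=0$. The harmonic map heat flow with initial data $u_0\in W^{1,2}(B_1,\N)$ is the problem
\begin{equation}\label{Flow}
\left\{
\begin{aligned}
&u_t-\Delta u=A(u)(\nabla u,\nabla u) &&\text{in } B_1\times(0,\infty)\,,\\
&u(\cdot,0)=u_0 &&\text{in } B_1\,,\\
&u(\cdot,t)=\chi:=u_0|_{\partial B_1} &&\text{on }\partial B_1,\text{ for all } t\geq0\,.
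\end{aligned}
\right.
\end{equation}
A \textit{global weak solution} is a map that belongs to $W^{1,2}(B_1\times(0,T),\N)$ for every finite $T$ and satisfies the first equation in the sense of distributions and the other two in the sense of traces. We always take the representative for which $t\mapsto u(t):=u(\cdot,t)$ is continuous into $L^2(B_1,\mathbb{R}^n)$.

The flow goes back to Eells and Sampson \cite{ES}, and Hartman \cite{Har} proved its convergence as $t\to\infty$ for non-positively curved targets. For surfaces and arbitrary closed targets, the basic theory is due to Struwe \cite{St}, Chang \cite{Ch} and Freire \cite{Fr}; it gives convergence along a sequence of times. Answering a question of Minicozzi, Lin \cite{Lin} showed that a flow of small energy on $B_1$ converges in $W^{1,2}$ without passing to a sequence. He deduced this from a parabolic counterpart of the energy convexity of Colding and Minicozzi \cite{CM}. His proof combines Rivi\`ere's gauge decomposition \cite{Riv} with an estimate for $|\nabla u|^2$ in a local Hardy space.

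The simplest approach known to us is that of L. Wang \cite{Wa}, who proved exponential convergence and, for $u_0\in W^{1,2}\cap C^0(\overline{B_1})$, the convexity with constant $\frac17$ at all times. Starting from H\'elein's frame \cite{He}, she uses parabolic regularity theory to bound $|\nabla u|$ pointwise, and then applies Hardy's inequality. Huang and C. Wang \cite{HW} use gradient estimates and Hardy's inequality in higher dimensions, as do Cheng, Lin and Zhou \cite{CLZ} for the $H$-surface flow. In \cite{Lin,Wa,HW} the equation is also differentiated in $t$, in order to control $u_t$ at a prescribed time.

\begin{notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(B_1)$. Also $\nabla^\perp=(-\partial_y,\partial_x)$, $\partial=\frac12(\partial_x-i\partial_y)$ and $\dbar=\frac12(\partial_x+i\partial_y)$, so that $4\dbar\partial=\Delta$. The orthogonal projection onto $T_q\N$ is $\Pi(q)$. Constants $C$ depend only on $\N\subset\mathbb{R}^n$, and $\varepsilon_0$ will be decreased finitely many times.
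\end{notation}

We prove the main theorem of \cite{Lin} in the following form.

\begin{theorem}\label{Main}
There is $\varepsilon_0>0$, depending only on $\N$, with the following property. If $u$ is a global weak solution of \eqref{Flow} such that $E(u_0)<\varepsilon_0$ and $t\mapsto E(u(t))$ is non-increasing, then for all $t_2>t_1\geq0$
\begin{equation}\label{Convexity}
\frac14\int_{B_1}|\nabla u(t_1)-\nabla u(t_2)|^2\,\leq\,\int_{B_1}|\nabla u(t_1)|^2-\int_{B_1}|\nabla u(t_2)|^2\,.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{Lin}, \eqref{Convexity} is stated for $t_1\geq T_0>0$, and the question whether one can take $T_0=0$ is left open. Here there is no waiting time, and $u_0$ need not be continuous.
\end{remark}

\begin{corollary}[cf. \cite{Lin,Wa}]\label{Cor}
In the setting of Theorem \ref{Main}, $u(t)$ converges strongly in $W^{1,2}(B_1,\mathbb{R}^n)$ as $t\to\infty$. The limit is the only weakly harmonic map with boundary data $\chi$ and energy less than $\varepsilon_0$.
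\end{corollary}

From Wang's approach we keep H\'elein's frame and Hardy's inequality. We dispense with the smoothness of the flow, the pointwise gradient estimate, the evolution of $u_t$ and the energy identity. Their place is taken by an averaging argument in time and by one linear inequality for $\dbar$. The only result we quote beyond basic Sobolev space theory is Wente's inequality (Lemma \ref{Wente}).

In Section \ref{Idea} we deduce Theorem \ref{Main} from an estimate for a single map. Section \ref{Gauge} contains the construction of H\'elein's frame. In Section \ref{Final} we prove the estimate and the corollary.

\section{The idea of the proof and reduction to one time slice}\label{Idea}

If the energy is expanded around $u(t_2)$, as in \cite{Lin}, one has to estimate $u_t(t_2)$. We expand instead around an intermediate slice $u(s)$, once towards $u(t_1)$ and once towards $u(t_2)$. The two terms linear in $u_t$ then add up to $\frac{d}{ds}\|u(s)-m\|^2$, where $m$ is the midpoint of $u(t_1)$ and $u(t_2)$ in $L^2$. This has integral zero, since the two ends are equally far from $m$. The remaining terms are handled by the following proposition, proved in Section \ref{Final}.

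\begin{proposition}\label{Key}
If $\varepsilon_0$ is small and $u\in W^{1,2}(B_1,\N)$ has tension field $f\in L^2$ and $E(u)<\varepsilon_0$, then for all $w\in W^{1,2}_0(B_1,\mathbb{R}^n)$
\begin{equation}\label{KeyEst}
\int_{B_1}|\nabla u|^2|w|^2\,\leq\,C\varepsilon_0\|\nabla w\|^2+C\|f\|^2\|w\|^2\,.
\end{equation}
\end{proposition}

The first consequence extends the convexity of \cite{CM}, which is the case $f=0$, and is derived by the same expansion.

\begin{lemma}\label{Slice}
There is $\Lambda=\Lambda(\N)$ such that, for $u$ as in Proposition \ref{Key} and every $v\in W^{1,2}(B_1,\N)$ with the same trace, $w=v-u$ satisfies
\begin{equation}\label{EVI}
E(v)-E(u)\,\geq\,\frac13\|\nabla w\|^2-(f,w)-\Lambda\|f\|^2\|w\|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $w\in W^{1,2}_0\cap L^\infty$, it is an admissible test function in \eqref{Tension}. Hence
$$
E(v)-E(u)=\frac12\|\nabla w\|^2+(\nabla u,\nabla w)=\frac12\|\nabla w\|^2-(f,w)+\int_{B_1}\langle A(u)(\nabla u,\nabla u),w\rangle\,.
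$$
Taylor's formula for the nearest point projection and the compactness of $\N$ give $|(I-\Pi(q))(p-q)|\leq C|p-q|^2$ for $p,q\in\N$. As $A(u)(\nabla u,\nabla u)$ is normal to $\N$ at $u$, the last integral is at least $-C\int_{B_1}|\nabla u|^2|w|^2$. Now apply \eqref{KeyEst} with $C\varepsilon_0\leq\frac16$.
\end{proof}

For the rest of this section let $u$ be as in Theorem \ref{Main} and put $e(t)=E(u(t))$. The curve $t\mapsto u(t)$ is locally absolutely continuous in $L^2$, and is differentiable almost everywhere with derivative $u_t$. Testing \eqref{Flow} with products $\theta(t)\varphi(x)$, for $\varphi$ in a countable dense family, shows that $u(s)$ has tension field $u_t(s)$ for a.e. $s$. At such $s$, inequality \eqref{EVI} holds for $u(s)$ and every other slice $v$ of the flow.

\begin{lemma}\label{Dissipation}
For $t_2>t_1\geq0$ we have $\int_{t_1}^{t_2}\|u_t\|^2\leq e(t_1)-e(t_2)$.
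\end{lemma}

\begin{proof}
Take $v=u(s-h)$ in \eqref{EVI}, with $h\downarrow0$. For a.e. $s$ we have $w=-hu_t(s)+o(h)$ in $L^2$, and so $e(s-h)-e(s)\geq h\|u_t(s)\|^2+o(h)$. Thus $\|u_t\|^2\leq-e'$ almost everywhere. Since $e$ is non-increasing, $\int_{t_1}^{t_2}(-e')\leq e(t_1)-e(t_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, given Proposition \ref{Key}]
Put
$$
D=e(t_1)-e(t_2)\,,\qquad m=\tfrac12\big(u(t_1)+u(t_2)\big)\,,\qquad w_j(s)=u(t_j)-u(s)\,.
$$
For a.e. $s\in(t_1,t_2)$, add the inequalities \eqref{EVI} for $v=u(t_1)$ and $v=u(t_2)$:
\begin{align*}
e(t_1)+e(t_2)-2e(s)\,\geq\,&\frac13\big(\|\nabla w_1\|^2+\|\nabla w_2\|^2\big)+\frac{d}{ds}\|u(s)-m\|^2\\
&-\Lambda\|u_t\|^2\big(\|w_1\|^2+\|w_2\|^2\big)\,.
\end{align*}
The left side is at most $D$, because $e(s)\geq e(t_2)$. On the right,
$$
\|\nabla w_1\|^2+\|\nabla w_2\|^2\,\geq\,\tfrac12\|\nabla w_1-\nabla w_2\|^2\,=\,\tfrac12\|\nabla u(t_1)-\nabla u(t_2)\|^2\,.
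$$
By Cauchy--Schwarz and Lemma \ref{Dissipation}, $\|w_j(s)\|^2\leq|s-t_j|D$, and therefore $\|w_1\|^2+\|w_2\|^2\leq(t_2-t_1)D$. Now average over $s\in(t_1,t_2)$. The derivative drops out, as $\|u(t_1)-m\|=\|u(t_2)-m\|$. Using Lemma \ref{Dissipation} once more, we obtain
$$
D\,\geq\,\frac16\|\nabla u(t_1)-\nabla u(t_2)\|^2-\Lambda D^2\,.
$$
Since $0\leq D<\varepsilon_0$, the choice $\Lambda\varepsilon_0\leq\frac13$ gives $\frac14\|\nabla u(t_1)-\nabla u(t_2)\|^2\leq2D$. This is \eqref{Convexity}.
\end{proof}

\begin{remark}
Along the flow, \eqref{EVI} is a perturbed \textit{evolution variational inequality} in the sense of \cite{AGS}. Deriving dissipation from such an inequality is standard in that theory, and so is adding two of them with different comparison points (see e.g. \cite{DS}). Here the comparison points are the two ends of the trajectory itself.
\end{remark}

\begin{remark}
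Suppose one quotes the estimate $|\nabla u|^2\leq C\varepsilon_0(1-|z|)^{-2}$, proved for $t\geq1$ in \cite{Wa}. Then Hardy's inequality gives \eqref{EVI} with $\Lambda=0$ at these times. The averaging above yields Lin's theorem with $T_0=1$ at once, even without Lemma \ref{Dissipation}. The next two sections make this quotation unnecessary.
\end{remark}

\section{Analysis of a time slice using H\'elein's frame}\label{Gauge}

We use Wente's inequality \cite{W} in its Lorentz space form, see \cite{CLMS} and \cite[Theorem 3.4.1]{He}. Here $\|g\|_{L^{2,1}}=\int_0^\infty|\{|g|>s\}|^{1/2}\,ds$.

\begin{lemma}[Wente's inequality]\label{Wente}
For $a,b\in W^{1,2}(B_1)$, the equation $\Delta\xi=\nabla^\perp a\cdot\nabla b$ has a unique solution $\xi\in W^{1,2}_0(B_1)$, and $\|\nabla\xi\|_{L^{2,1}(B_1)}\leq C\|\nabla a\|\|\nabla b\|$.
\end{lemma}

Every measurable set $U$ satisfies $\int_U|z-\zeta|^{-1}d\zeta\leq2\sqrt{\pi|U|}$, where $d\zeta$ is area measure. Integrating over the sets $\{|\nabla\xi|>s\}$, we get
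\begin{equation}\label{Potential}
\sup_{z}\int_{B_1}\frac{|\nabla\xi(\zeta)|}{|z-\zeta|}\,d\zeta\,\leq\,C\|\nabla a\|\|\nabla b\|\,.
\end{equation}

We also need two elementary facts. First, integration by parts gives
\begin{equation}\label{Isometry}
\|\nabla Z\|\,=\,2\|\dbar Z\|\qquad\text{for } Z\in W^{1,2}_0(B_1,\mathbb{C}^n)\,.
\end{equation}
By cutting off and mollifying, it follows that $Z\in W^{1,2}_{loc}$ whenever $Z,\dbar Z\in L^2$. Second, $\dbar(GZ)=(\dbar G)Z+G\dbar Z$ whenever $G\in W^{1,2}_{loc}\cap L^\infty$, $Z\in L^2$ and $\dbar Z\in L^1$, as one sees by mollifying $G$.

The next lemma is in substance due to H\'elein \cite[Chapter 4]{He}, and it is also the starting point of \cite{Wa}. Sharp \cite{Sh} showed that $T\N$ need not be trivial. We include a proof in which the gauge is found by minimization, as in \cite{He,Sc}. For the use of the reflection $R$ below, compare \cite{AS}.

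\begin{lemma}\label{Frame}
If $\varepsilon_0$ is small and $u\in W^{1,2}(B_1,\N)$ has tension field $f\in L^2$ and $E(u)<\varepsilon_0$, then there is $Y\in L^2(B_1,\mathbb{C}^n)$ with $\dbar Y\in L^2$ and
$$
\tfrac14|\nabla u|\leq|Y|\leq|\nabla u|\,,\qquad|\dbar Y|\leq|f|\qquad\text{a.e. in } B_1\,.
$$
\end{lemma}

\begin{proof}
Let $\Pi=\Pi(u)$ and $R=2\Pi-I$. Then $R\in W^{1,2}(B_1,O(n))$, $|\nabla R|\leq C|\nabla u|$ and $R\,\partial u=\partial u$. By the direct method, choose $P\in W^{1,2}(B_1,O(n))$ minimizing $\|\nabla P\|^2+\|\nabla(PR)\|^2$, and put $Q=PR$. Comparison with the constant $I$ gives $\|\nabla P\|^2+\|\nabla Q\|^2\leq C\varepsilon_0$. Consider the $so(n)$-valued vector field
$$
\omega\,=\,\tfrac12\big((\nabla P)P^T+(\nabla Q)Q^T\big)\,.
$$
The variations $e^{s\phi}P$ show that $(\omega,\nabla\phi)=0$ for all $\phi\in C^\infty(\overline{B_1},so(n))$. Hence $\omega=\nabla^\perp\xi$ with $\xi\in W^{1,2}_0(B_1,so(n))$. Taking the curl,
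$$
\Delta\xi_{jk}\,=\,\frac12\sum_l\big(\nabla^\perp P_{kl}\cdot\nabla P_{jl}+\nabla^\perp Q_{kl}\cdot\nabla Q_{jl}\big)\,.
$$
Put $\alpha=\frac12\big((\dbar P)P^T+(\dbar Q)Q^T\big)$, so that $|\alpha|=\frac12|\nabla\xi|$. Applying \eqref{Potential} to each of these Jacobians gives $\sup_z\int_{B_1}|\alpha(\zeta)||z-\zeta|^{-1}d\zeta\leq C\varepsilon_0$. So for small $\varepsilon_0$ the map
$$
S\,\longmapsto\,I-\frac1\pi\int_{B_1}\frac{S(\zeta)\alpha(\zeta)}{z-\zeta}\,d\zeta
$$
is a $\frac13$-contraction of $L^\infty(B_1,\mathbb{C}^{n\times n})$, where matrices carry the operator norm. Its fixed point satisfies $\|S-I\|_{L^\infty}\leq\frac12$ and $\dbar S=-S\alpha\in L^2$. In particular $S\in W^{1,2}_{loc}$.

Now let $X=P\,\partial u=Q\,\partial u$. Since $\Delta u\in L^1$ by \eqref{Tension}, we may differentiate both expressions:
$$
\dbar X\,=\,(\dbar P)P^TX+\tfrac14P\Delta u\,=\,(\dbar Q)Q^TX+\tfrac14Q\Delta u\,.
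$$
We have $P+Q=2P\Pi$ and $\Pi\Delta u=\Pi f$, so the mean of the two identities is $\dbar X=\alpha X+\frac14P\Pi f$. Therefore $Y=SX$ satisfies $\dbar Y=\frac14SP\Pi f$. The stated bounds follow from $|X|=\frac12|\nabla u|$ and $\|S-I\|_{L^\infty}\leq\frac12$.
\end{proof}

\section{Proof of \eqref{KeyEst} and convergence of the flow}\label{Final}

What is left is a linear estimate. As in \cite{Wa}, the boundary is handled by Hardy's inequality
\begin{equation}\label{Hardy}
\Big\|\frac{w}{1-|z|}\Big\|\,\leq\,2\|\nabla w\|\qquad\text{for } w\in C_c^\infty(B_1)\,.
\end{equation}
To verify it, integrate $w^2\operatorname{div}V$ by parts for the field $V=\frac{z}{|z|(1-|z|)}$, which satisfies $\operatorname{div}V\geq|V|^2$.

\begin{lemma}\label{Linear}
If $Y\in L^2(B_1,\mathbb{C}^n)$ and $\dbar Y\in L^2$, then for all $w\in W^{1,2}_0(B_1,\mathbb{R})$
$$
\|wY\|\,\leq\,C\big(\|Y\|\|\nabla w\|+\|\dbar Y\|\|w\|\big)\,.
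$$
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may assume $0\neq w\in C_c^\infty(B_1)$. Put
$$
\lambda=\|w\|/\|\nabla w\|\,,\qquad\rho(z)=\min\{1-|z|,\lambda\}\,.
$$
By \eqref{Hardy}, $\|w/\rho\|\leq2\|\nabla w\|+\|w\|/\lambda=3\|\nabla w\|$. Recall that $Y\in W^{1,2}_{loc}$. Apply \eqref{Isometry} to $(\rho-\delta)_+Y$ and let $\delta\downarrow0$. Since $|\nabla\rho|\leq1$ and $\rho\leq\lambda$, this gives
$$
\|\rho\nabla Y\|\,\leq\,2\|Y\|+2\lambda\|\dbar Y\|\,.
$$
Finally, by the Sobolev embedding $W^{1,1}_0\subset L^2$,
\begin{align*}
\|wY\|\,\leq\,C\|\nabla(wY)\|_{L^1}\,&\leq\,C\big(\|\nabla w\|\|Y\|+\|w/\rho\|\|\rho\nabla Y\|\big)\\
&\leq\,C\big(7\|\nabla w\|\|Y\|+6\|w\|\|\dbar Y\|\big)\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{Key}]
Apply Lemma \ref{Linear} to the function $Y$ of Lemma \ref{Frame} and to each component of $w$. Since $|\nabla u|\leq4|Y|$, $\|Y\|^2\leq2\varepsilon_0$ and $\|\dbar Y\|\leq\|f\|$, squaring and summing gives \eqref{KeyEst}.
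\end{proof}

Together with Section \ref{Idea}, this proves Theorem \ref{Main}.

\begin{proof}[Proof of Corollary \ref{Cor}]
The energy $E(u(t))$ has a limit as $t\to\infty$. By \eqref{Convexity} and Poincar\'e's inequality, $u(t)$ converges in $W^{1,2}$ to a map $u_\infty$ with trace $\chi$ and $E(u_\infty)<\varepsilon_0$. By Lemma \ref{Dissipation} there are times $s_k\to\infty$ at which $u(s_k)$ has tension field $u_t(s_k)$ and $\|u_t(s_k)\|\to0$. Strong convergence allows us to pass to the limit in \eqref{Tension}, so $u_\infty$ is weakly harmonic. If $v$ is another weakly harmonic map with trace $\chi$ and $E(v)<\varepsilon_0$, apply \eqref{EVI} with $f=0$ in both orders and add. This gives $\|\nabla v-\nabla u_\infty\|=0$, and so $v=u_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \textit{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

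\bibitem{AS} L. Appolloni and B. Sharp, \textit{A note on moving frames along Sobolev maps and the regularity of weakly harmonic maps}, arXiv:2502.18078.

\bibitem{Ch} K.-C. Chang, \textit{Heat flow and boundary value problem for harmonic maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{6} (1989), 363--395.

\bibitem{CLZ} D. R. Cheng, L. Lin and X. Zhou, \textit{Energy convexity and uniformity of the $H$-surface flow in $\mathbb{R}^3$ with Dirichlet boundary condition}, arXiv:2609.30740.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \textit{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. \textbf{72} (1993), 247--286.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \textit{Width and finite extinction time of Ricci flow}, Geom. Topol. \textbf{12} (2008), 2537--2586.

\bibitem{DS} S. Daneri and G. Savar\'e, \textit{Lecture notes on gradient flows and optimal transport}, arXiv:1009.3737.

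\bibitem{ES} J. Eells and J. H. Sampson, \textit{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem{Fr} A. Freire, \textit{Uniqueness for the harmonic map flow from surfaces to general targets}, Comment. Math. Helv. \textbf{70} (1995), 310--338.

\bibitem{Har} P. Hartman, \textit{On homotopic harmonic maps}, Canad. J. Math. \textbf{19} (1967), 673--687.

\bibitem{He} F. H\'elein, \textit{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge Tracts in Mathematics 150, Cambridge University Press, 2002.

\bibitem{HW} T. Huang and C. Wang, \textit{On uniqueness of heat flow of harmonic maps}, arXiv:1208.1470.

\bibitem{Lin} L. Lin, \textit{Uniformity of harmonic map heat flow at infinite time}, Anal. PDE \textbf{6} (2013); arXiv:1202.5756.

\bibitem{Riv} T. Rivi\`ere, \textit{Conservation laws for conformally invariant variational problems}, Invent. Math. \textbf{168} (2007), 1--22.

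\bibitem{Sc} A. Schikorra, \textit{A remark on gauge transformations and the moving frame method}, arXiv:0906.1972.

\bibitem{Sh} B. Sharp, \textit{Critical $\bar\partial$ problems in one complex dimension and some remarks on conformally invariant variational problems in two real dimensions}, arXiv:1301.2549.

\bibitem{St} M. Struwe, \textit{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. \textbf{60} (1985), 558--581.

\bibitem{Wa} L. Wang, \textit{Harmonic map heat flow with rough boundary data}, Trans. Amer. Math. Soc. \textbf{364} (2012); arXiv:1010.3313.

\bibitem{W} H. C. Wente, \textit{An existence theorem for surfaces of constant mean curvature}, J. Math. Anal. Appl. \textbf{26} (1969), 318--344.

\end{thebibliography}

\end{document}
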